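\documentclass[11pt, a4paper, twoside, leqno]{amsart}
\usepackage[centering, totalwidth = 390pt, totalheight = 580pt]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\el}{el}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\abs}[1]{{\left|{#1}\right|}}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\hi}[1]{\overline{#1}}
\renewcommand{\phi}{\varphi}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\W}{{\mathcal W}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Cor}[subsection]{Corollary}
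\theoremstyle{definition}
\newtheorem{Defn}[subsection]{Definition}
\newtheorem{Ex}[subsection]{Example}
\newtheorem{Exs}[subsection]{Examples}
\newtheorem{Rk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Topological = total, without faithfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner showed that a faithful functor into $\B$ is topological just when it is total as a category enriched in the free quantaloid on $\B$. We remove the hypothesis of faithfulness. An arbitrary functor into $\B$ is a category enriched in a bicategory, and we show that it is total just when it has a final lifting of every cocone satisfying a necessary size condition. The total functors into $\B$ coincide with the bifibrations with total fibres if and only if every slice of $\B$ is essentially small. Over a total base, they are the opfibrations with a total domain and a right adjoint. When the domain is no larger than the universe and the fibres are cototal, they are the bifibrations satisfying an elementary weakening of faithfulness, which also yields an exact form of the topological duality theorem. For general total fibres, we prove that no first-order condition can play this role.
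\end{abstract}

\maketitle

\section{Introduction}

Many functors which are not faithful behave much like the forgetful functor $\cat{Top} \to \Set$. The functor $\cat{Cat} \to \Set$ taking a category to its set of objects is one, and the functor taking a module to its ring of scalars is another. Each has discrete and indiscrete objects, and allows structure to be pushed forward and pulled back. The theory of topological functors cannot accommodate them, since the existence of final liftings for all large families already forces faithfulness~\cite[Theorem~21.3]{AHS}. Over the terminal category this is the familiar fact that a category with all large coproducts is a preorder. There the remedy is the notion of \emph{total} category of Street and Walters~\cite{SW}, which asks only for the large colimits that size allows.

Garner~\cite[Theorem~5.2]{Garner} proved that the two notions are related by more than analogy. Faithful functors into $\B$ are categories enriched in the free quantaloid $\Q_\B$, and such a functor is topological exactly when the enriched category is total. Shen and Tholen~\cite{ShT} developed this further, and used it to explain Wyler's description~\cite{Wyler} of topological functors as the bifibrations whose fibres are complete preorders. Both papers treat only faithful functors. Fujii and Lack~\cite{FL} later exhibited \emph{arbitrary} functors into $\B$ as categories enriched in a bicategory, here called $\W_\B$, and identified the fibrations among them by the existence of certain powers. There are also general accounts of totality and cocompletion in such settings~\cite{Kelly,Koudenburg,AM}. As far as we know, the total $\W_\B$-categories have not been determined, and our purpose is to determine them.

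Our main result, Theorem~\ref{thm:main}, extends Garner's theorem to every functor $p \colon \E \to \B$ between locally small categories. It says that $p$ is total just when it has final liftings of all \emph{tame} cocones, tameness being a size condition which is necessary for a final lifting to exist and is vacuous when $p$ is faithful. Equivalently, $p$ is a bifibration with total fibres in which pushing a cocone forward into a fibre preserves tameness.

The first of these equivalences is formal, and follows the pattern of Garner's proof. Most of our work concerns the last clause of the second. Wyler's description suggests that it should be redundant. In fact it is redundant for all functors into $\B$ precisely when the slices of $\B$ are essentially small (Theorem~\ref{thm:slices}), and it is needed already for $\B = \Set$. Over a total base, such as $\Set$, the total functors are instead the opfibrations with a total domain and a right adjoint (Theorem~\ref{thm:totalbase}).

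For a general base, we ask whether the clause can be replaced by a condition on objects and morphisms. Suppose that $\E$ is no larger than the universe. We show that a total functor is then nearly faithful: maps into any given object are determined by their images in $\B$ and their restrictions to a small set of objects. When the fibres are cototal, this property characterises the total functors among the bifibrations (Theorem~\ref{thm:separators}). With no hypothesis on the fibres, its dual decides whether a total functor is cototal (Theorem~\ref{thm:duality}). One would like a similar characterisation of totality for arbitrary total fibres, and our last result is that none exists: the total functors are not first-order definable among the bifibrations with total fibres (Theorem~\ref{thm:undefinable}).

\section{Final liftings}

We fix an uncountable inaccessible cardinal $\kappa$ and assume the axiom of choice. A set is \emph{small} if its cardinality is less than $\kappa$, and \emph{large} otherwise. We write $\Set$ for the category of sets in $V_\kappa$, and tacitly replace small sets by isomorphic copies there. Categories may have any set of objects, and are locally small, with the exception of categories of presheaves. A category is \emph{moderate} if it has at most $\kappa$ isomorphism classes of objects. This holds whenever its objects belong to $V_\kappa$, but we assume it only where stated.

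For a functor $p \colon \E \to \B$, we write $\E_b$ for the fibre over $b$, and $\E_\theta(x,y)$ for the set of maps $x \to y$ over $\theta$. We denote cartesian and opcartesian transport by $f^\ast$ and $f_!$.

\begin{Defn}
A \emph{$p$-cocone} $(D,g)$ with vertex $b$ is a possibly large diagram $D \colon \I \to \E$ together with a cocone $(g_i \colon pDi \to b)$. Given $e \in \E$ and $\theta \colon b \to pe$, a \emph{lifting over $\theta$} is a cocone $(h_i \colon Di \to e)$ with $ph_i = \theta g_i$. We write $L_\theta(e)$ for the set of these. A lifting $\iota \in L_{1_b}(s)$ is \emph{final} if composition with it is a bijection
\[
\E_\theta(s,e) \to L_\theta(e)
\]
for all $e$ and $\theta$. Dually, we have \emph{$p$-cones} and their \emph{initial} liftings.
\end{Defn}

Final liftings are also known as relative colimits; see~\cite[\S 2.4]{HP}. When $\B = 1$ they are ordinary colimits. When $p$ is faithful, any family of maps over the $\theta g_i$ is automatically a cocone, so that they are the usual final liftings of families. A faithful functor is \emph{topological} if all of these exist.

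\begin{Defn}\label{def:tame}
Let $(D,g)$ be a $p$-cocone and $x \in \E$. Call two pairs $(i, k \colon x \to Di)$ and $(j, l \colon x \to Dj)$ \emph{equivalent} if $g_i \circ pk = g_j \circ pl$ and $h_i k = h_j l$ for every lifting $h$. We say that $(D,g)$ is \emph{tame} if, for each $x$, the set of equivalence classes is small. A diagram in a category $\C$ is tame if it is so as a cocone for $\C \to 1$.
\end{Defn}

\begin{Prop}\label{prop:tame}
A $p$-cocone $(D,g)$ is tame in each of the following cases:
\begin{enumerate}[(a)]
\item $p$ is faithful;
\item each comma category $x/D$ has a small set of connected components;
\item there are an object $t \in \E_b$ and maps $m_i \colon Di \to t$ over $g_i$, not necessarily forming a cocone, such that every lifting has the form $(w m_i)$ for some map $w$.
\end{enumerate}
In particular, a $p$-cocone with a final lifting is tame.
\end{Prop}
\begin{proof}
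The class of $(i,k)$ is determined in case (a) by $g_i \circ pk \in \B(px,b)$, in case (b) by its component in $x/D$, and in case (c) by $m_i k \in \E(x,t)$.
\end{proof}

The role played by sieves in the faithful case is taken by the following notion.

\begin{Defn}
A \emph{$p$-presheaf} with extent $b$ is a functor $\phi \colon \E^\op \to \Set$ with a natural transformation $\alpha \colon \phi \to \B(p\thg, b)$. We identify it with the $p$-cocone whose diagram is the projection $\el \phi \to \E$ from the category of elements, and whose leg at $\xi$ is $\alpha(\xi)$. Its liftings over $\theta$ are thus the natural transformations $\eta \colon \phi \to \E(\thg, e)$ with $p\eta = \theta\alpha$.
\end{Defn}

\begin{Prop}\label{prop:reduce}
Every $p$-presheaf is tame. For every tame $p$-cocone there is a $p$-presheaf whose liftings correspond to those of the cocone, naturally in $e$.
\end{Prop}
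\begin{proof}
For a $p$-presheaf, the components of $x/D$ correspond to the elements of $\phi(x)$, so Proposition~\ref{prop:tame}(b) applies.

Given a tame $(D,g)$, let $\phi(x)$ be the set of classes $[i,k]$ of Definition~\ref{def:tame}, with action by precomposition and with $\alpha[i,k] = g_i \circ pk$. A lifting $h$ of $(D,g)$ gives the lifting $[i,k] \mapsto h_i k$ of $\phi$. A lifting $\eta$ of $\phi$ gives the family $h_i = \eta[i,1]$, which is a cocone since $[i,1] = [j,Dm]$ for every $m \colon i \to j$. These assignments are mutually inverse and natural in $e$.
\end{proof}

\section{Arbitrary functors as enriched categories}

We next recall the enrichment base, which is the bicategory $\Set/\B$ of~\cite{FL}. For categories enriched in a bicategory, see~\cite{StreetEnr}.

\begin{Defn}
The bicategory $\W_\B$ has the objects of $\B$. A $1$-cell $a \to b$ is a family of small sets $U = (U_f)_{f \in \B(a,b)}$, and a $2$-cell is a family of functions. The identity on $a$ is a singleton at $1_a$ and empty elsewhere, and composition is given by
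\[
(V \circ U)_h = \textstyle\sum_{gf = h} V_g \times U_f .
\]
The functor $(\thg) \circ U$ has a right adjoint, with $[U,W]_\theta = \prod_f \Set(U_f, W_{\theta f})$. We write $\W'_\B$ for the same bicategory formed from possibly large sets.
\end{Defn}

Remembering only which of the $U_f$ are inhabited turns $\W_\B$ into $\Q_\B$. A functor $p \colon \E \to \B$ determines a $\W_\B$-category $\bar\E$, in which $x$ has extent $px$ and $\bar\E(x,y)_f = \E_f(x,y)$. One recovers $\E$ by summing these sets over $f$. Enriched functors are functors over $\B$, and enriched transformations are natural transformations over identities, so that we have:

\begin{Prop}[\cite{FL}]\label{prop:FL}
The assignment $p \mapsto \bar\E$ is a $2$-equivalence from the strict slice $\cat{CAT}/\B$ to the $2$-category of $\W_\B$-categories. The same holds for $\W'_\B$ if the domain of $p$ is allowed large hom-sets.
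\end{Prop}

An enriched presheaf on $\bar\E$ with extent $b$ consists of $1$-cells $\phi(x) \colon px \to b$ of $\W_\B$ with an associative and unital action $\phi(y) \circ \bar\E(x,y) \to \phi(x)$. This is exactly a $p$-presheaf. The enriched presheaves form a $\W'_\B$-category $\P\bar\E$, whose homs are the ends $\int_x [\phi(x), \psi(x)]$. By the formula for $[U,W]$, it corresponds to the following category $\P\E$ over $\B$. The objects over $b$ are the $p$-presheaves with extent $b$, and a map $(\phi,\alpha) \to (\psi,\beta)$ over $\theta$ is a natural transformation $\eta$ with $\beta\eta = \theta\alpha$. The Yoneda embedding becomes the functor over $\B$
\[
Y \colon \E \to \P\E, \qquad Ye = \bigl(\E(\thg,e) \to \B(p\thg, pe)\bigr).
\]
This representation of a functor by presheaves on the categories $p/b$ also appears in~\cite{MZ}.

\begin{Defn}
The $\W_\B$-category $\bar\E$ is \emph{total} if its Yoneda embedding $\bar\E \to \P\bar\E$ has a left adjoint as a $\W'_\B$-functor.
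\end{Defn}

For $\B = 1$ this is ordinary totality: every presheaf $\phi$ on $\E$ has a colimit, by which we mean a colimit of $\el\phi \to \E$. We shall use the standard fact that locally presentable categories are total~\cite{SW,Kelly}.

\section{Final liftings and totality}

The main theorem needs two preliminaries. The first is a large form of the usual construction of colimits in a bifibration; compare~\cite[\S 2.4]{HP}. If $p$ is an opfibration and $(D,g)$ is a $p$-cocone with vertex $b$, we write $g_!D$ for the diagram $i \mapsto (g_i)_! Di$ in $\E_b$. Its cocones with vertex $y$ correspond to the elements of $L_{1_b}(y)$.

\begin{Prop}\label{prop:push}
If $p$ is a bifibration, then $(D,g)$ has a final lifting if and only if $g_!D$ has a colimit in $\E_b$.
\end{Prop}
\begin{proof}
A colimit is a lifting which satisfies the condition for finality at $\theta = 1_b$. The condition at a general $\theta$ follows from this one, since $L_\theta(e) \cong L_{1_b}(\theta^\ast e)$ and $\E_\theta(s,e) \cong \E_b(s, \theta^\ast e)$, compatibly with composition.
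\end{proof}

The second is the relative form of the fact that a total category has every limit whose sets of cones are small~\cite{Kelly,BT}.

\begin{Prop}\label{prop:limits}
Suppose that every $p$-presheaf has a final lifting. Then a $p$-cone $(g_i \colon b \to pDi)$ has an initial lifting if and only if, for each $x$ and each $\theta \colon px \to b$, the cones $(h_i \colon x \to Di)$ with $ph_i = g_i\theta$ form a small set.
\end{Prop}
\begin{proof}
The condition is necessary because $\E$ is locally small. If it holds, the pairs $(\theta,h)$ form a $p$-presheaf $\phi$ with $\alpha(\theta,h) = \theta$. Let $\iota \colon \phi \to \E(\thg,s)$ be its final lifting. For each $i$, the map $(\theta,h) \mapsto h_i$ is a lifting of $\phi$ over $g_i$, so there is a unique $c_i \colon s \to Di$ over $g_i$ with $c_i \circ \iota(\theta,h) = h_i$. By uniqueness, the $c_i$ form a cone.

Define $\gamma \colon \E(\thg,s) \to \phi$ by $\gamma(m) = (pm, (c_i m))$, so that $\gamma\iota = 1$. By the Yoneda lemma, $\iota\gamma$ is composition with some $w \colon s \to s$ over $1_b$. As $w\iota = \iota\gamma\iota = \iota$, finality gives $w = 1_s$. Thus $\gamma$ is invertible, which says that $(c_i)$ is an initial lifting.
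\end{proof}

\begin{Thm}\label{thm:main}
For any functor $p \colon \E \to \B$, the following are equivalent:
\begin{enumerate}[(i)]
\item every tame $p$-cocone has a final lifting;
\item every $p$-presheaf has a final lifting;
\item $Y \colon \E \to \P\E$ has a left adjoint over $\B$;
\item the $\W_\B$-category $\bar\E$ is total;
\item $p$ is a bifibration with total fibres, and $g_!D$ is a tame diagram in $\E_b$ whenever $(D,g)$ is a tame $p$-cocone with vertex $b$.
\end{enumerate}
\end{Thm}
\begin{proof}
Proposition~\ref{prop:reduce} gives (i) $\Leftrightarrow$ (ii), and Proposition~\ref{prop:FL} gives (iii) $\Leftrightarrow$ (iv). A left adjoint over $\B$ amounts to a universal arrow $\phi \to Ys$ over an identity for each $\phi$. Since maps $\phi \to Ye$ over $\theta$ are liftings of $\phi$ over $\theta$, such an arrow is the same as a final lifting. So (ii) $\Leftrightarrow$ (iii).

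Applied to $\C \to 1$, what we have proved shows that a category is total just when its tame diagrams have colimits. With Proposition~\ref{prop:push}, this gives (v) $\Rightarrow$ (i).

Now assume (i). Final liftings of one-object cocones make $p$ an opfibration, and Proposition~\ref{prop:limits} for one-object cones makes it a fibration. Let $\psi$ be a presheaf on $\E_b$, and regard $D \colon \el\psi \to \E_b \to \E$ as a $p$-cocone with identity legs. The components of $x/D$ correspond to the elements of the small set $\sum_{f \colon px \to b} \psi(f_!x)$. So this cocone is tame, and its final lifting is a colimit of $\psi$ in $\E_b$. Hence the fibres are total. Finally, if $(D,g)$ is tame then $g_!D$ has a colimit by Proposition~\ref{prop:push}, and so is tame.
\end{proof}

We call $p$ \emph{total} if it satisfies these conditions, and \emph{cototal} if $p^\op$ is total.

\begin{Cor}
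A functor is topological if and only if it is total and its fibres are preorders.
\end{Cor}
\begin{proof}
A fibration is faithful just when its fibres are preorders. For a faithful functor every cocone is tame, so that (i) says that it is topological.
\end{proof}

\begin{Rk}
When $p$ is faithful, a $p$-presheaf has the same liftings as its image in $\B(p\thg,b)$, which is a $p$-sieve in the sense of~\cite{Garner}. Thus (i)--(iv) reduce to the four conditions of Garner's theorem. The last clause of (v) is then vacuous, and what remains of (v) is Wyler's description.
\end{Rk}

\section{Small slices and total bases}

We now ask when the last clause of Theorem~\ref{thm:main}(v) can be omitted. Our test cases are of the following kind. For $F \colon \B \to \Set$, the comma category $\Set/F$ has objects $(X, a, \xi \colon X \to Fa)$. Its projection to $\B$ is a bifibration whose fibres $\Set/Fa$ are total. The functor $F$ used below is adapted from the one in Freyd and Street's characterisation of essentially small categories~\cite{FS}.

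\begin{Thm}\label{thm:slices}
For a category $\B$, the following are equivalent:
\begin{enumerate}[(i)]
\item every bifibration over $\B$ with total fibres is total;
\item every slice $\B/b$ is essentially small.
\end{enumerate}
\end{Thm}
\begin{proof}
Assume (ii). Let $p$ be a bifibration with total fibres, and $(\phi,\alpha)$ a $p$-presheaf with extent $b$. Choose a small set $R$ of representatives for the isomorphism classes of $\B/b$. For $f \colon a \to b$ in $R$, the sets $\phi_f(x) = \{\xi \in \phi(x) \mid \alpha(\xi) = f\}$ form a presheaf on $\E_a$. Let $s_f$ be its colimit, and put $t = \sum_{f \in R} f_! s_f$ in $\E_b$.

Each $\xi \in \phi_f(x)$ gives a map $m_\xi \colon x \to s_f \to f_!s_f \to t$ over $f$. Since $p$ is a fibration, every other object of $\el\phi$ is isomorphic to one of these, and we define $m_\xi$ for it by composing with a chosen isomorphism. A lifting $\eta$ of $\phi$ over $1_b$, with vertex $y$, restricts to maps $\phi_f \to \E_a(\thg, f^\ast y)$. These induce maps $s_f \to f^\ast y$, and hence a map $w \colon t \to y$ in $\E_b$ with $\eta(\xi) = w m_\xi$ for all $\xi$. By Proposition~\ref{prop:tame}(c), the diagram obtained by pushing $\phi$ into $\E_b$ is tame. It therefore has a colimit, and $\phi$ has a final lifting.

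Conversely, suppose that $\B/b$ is not essentially small. As $\B$ is locally small, there is a large set $K$ of pairwise non-isomorphic objects $c$ with maps $g_c \colon c \to b$. Put
\[
Fa = \{\ast\} + \{(c,m) \mid c \in K \text{ and } m \colon c \to a \text{ is split monic}\}.
\]
This set is small, since a retract of $a$ is determined up to isomorphism by an idempotent on $a$. For $f \colon a \to a'$, let $Ff$ fix $\ast$, and send $(c,m)$ to $(c,fm)$ if $fm$ is split monic and to $\ast$ otherwise. This is functorial, because $fm$ is split monic whenever some $f'fm$ is.

Let $e_c \in \Set/F$ be the object $1 \to Fc$ picking out $(c,1_c)$. The $e_c$ and $g_c$ form a discrete cocone, and we claim that it is tame. Let $x = (X,a,\xi)$. If $X$ has an element $z$, then a map $x \to e_c$ can exist only if $\xi(z)$ has the form $(c,m)$, and so for at most one $c$. If $X$ is empty, then maps out of $x$ are determined by their images in $\B$, so the class of $(c,k)$ is determined by $g_c \circ pk$. This proves the claim.

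Pushing the cocone into $\Set/Fb$ gives a $K$-indexed family of singletons. This has $2^{\abs K}$ cocones to $2 \times Fb \to Fb$, and hence no coproduct. So $\Set/F \to \B$ is not total.
\end{proof}

In particular the fibrewise description is valid over every small base, but fails over $\Set$. For bases such as $\Set$ there is a different description, which again makes no reference to enrichment. It extends the known fact that a category topological over a total category is total~\cite{Tholen}.

\begin{Thm}\label{thm:totalbase}
Let $\B$ be a total category. A functor $p \colon \E \to \B$ is total if and only if $\E$ is total and $p$ is an opfibration with a right adjoint.
\end{Thm}
\begin{proof}
Suppose the latter conditions hold, and let $(\phi,\alpha)$ be a $p$-presheaf with extent $b$. The presheaf $\phi$ has a colimit $s$ in $\E$. As $p$ preserves it, $\alpha$ induces a map $f \colon ps \to b$, and liftings over $\theta$ correspond to maps $s \to e$ over $\theta f$. Thus $f_!s$ is a final lifting.

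Conversely, let $p$ be total, and so an opfibration. Initial liftings of empty cones, which exist by Proposition~\ref{prop:limits}, give it a right adjoint. Final liftings of empty cocones give it a left adjoint $\ell$. Let $\phi$ be a presheaf on $\E$. Since $\ell \dashv p$, maps $\phi \to \B(p\thg,b)$ correspond, naturally in $b$, to maps $\phi \circ \ell^\op \to \B(\thg,b)$. As $\B$ is total, there is therefore a universal map $\alpha \colon \phi \to \B(p\thg,b)$. Every $\eta \colon \phi \to \E(\thg,e)$ satisfies $p\eta = \theta\alpha$ for a unique $\theta$. So the final lifting of $(\phi,\alpha)$ is a colimit of $\phi$ in $\E$.
\end{proof}

\begin{Exs}
The set-of-objects functor $\cat{Cat} \to \Set$, the functor from modules over variable rings to rings, and the codomain functor of any locally presentable category are all total. Indeed, each is an opfibration between locally presentable categories and has a right adjoint.
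\end{Exs}

\section{Separators}

Over a general base, the size condition in Theorem~\ref{thm:main}(v) is closely related to the following weak form of faithfulness.

\begin{Defn}
Let $p \colon \E \to \B$ be a functor. A set $G$ of objects of $\E$ \emph{separates} $y \in \E$ if two maps $u, v \colon e \to y$ are equal whenever $pu = pv$ and $uk = vk$ for all $k \colon x \to e$ with $x \in G$. We say that $p$ \emph{has separators} if each $y$ is separated by some small set, which may depend on $y$. It \emph{has coseparators} if $p^\op$ has separators.
\end{Defn}

Thus $p$ is faithful just when the empty set separates every object. The converse half of the next result is a diagonal argument in the spirit of Freyd's proof, reported in~\cite{StreetTopos}, that a moderate lex total category has a small generating set. It requires no exactness.

\begin{Prop}\label{prop:sep}
If $p$ has separators, then all the sets $L_\theta(y)$ of liftings of a $p$-presheaf are small. If $\E$ is moderate, the converse holds.
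\end{Prop}
\begin{proof}
Let the small set $G$ separate $y$, and let $\eta, \eta' \in L_\theta(y)$ agree at all objects of $G$. For $\xi \in \phi(e)$, the maps $\eta(\xi), \eta'(\xi) \colon e \to y$ have the same image under $p$. By naturality they agree on all maps from objects of $G$, so they are equal. Hence $L_\theta(y)$ embeds in the small set $\prod_{x \in G} \Set(\phi(x), \E(x,y))$.

For the converse, let $(x_\beta)_{\beta < \kappa}$ be a family meeting every isomorphism class of $\E$, and suppose that no small set separates $y$. For each $\gamma < \kappa$, choose distinct maps $u_\gamma, v_\gamma \colon e_\gamma \to y$ with $pu_\gamma = pv_\gamma$ which agree on all maps from the $x_\beta$ with $\beta < \gamma$. Let $S_\gamma \subseteq \E(\thg,e_\gamma)$ be the subfunctor of those $k$ with $u_\gamma k = v_\gamma k$. Form $\phi$ by gluing each $\E(\thg,e_\gamma)$ to a single copy of $\E(\thg,y)$ along the map $S_\gamma \to \E(\thg,y)$ given by $k \mapsto u_\gamma k$. Explicitly,
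\[
\phi(x) = \E(x,y) + \textstyle\sum_{\gamma < \kappa} \{k \colon x \to e_\gamma \mid u_\gamma k \neq v_\gamma k\}.
\]
If $x \cong x_\beta$, only the terms with $\gamma \leqslant \beta$ are inhabited, so $\phi(x)$ is small.

For each $\delta < \kappa$, there is a map $\eta^\delta \colon \phi \to \E(\thg,y)$ which is the identity on $\E(\thg,y)$, composition with $v_\delta$ on $\E(\thg,e_\delta)$, and composition with $u_\gamma$ on $\E(\thg,e_\gamma)$ for $\gamma \neq \delta$. These maps are distinct, and $\alpha = p\eta^\delta$ does not depend on $\delta$. So the $p$-presheaf $(\phi,\alpha)$ has a large set of liftings over $1_{py}$ with vertex $y$.
\end{proof}

\begin{Thm}\label{thm:separators}
Let $p \colon \E \to \B$ be a functor with $\E$ moderate.
\begin{enumerate}[(a)]
\item If $p$ is total, then it has separators.
\item If the fibres of $p$ are cototal, then $p$ is total if and only if it is a bifibration with separators.
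\end{enumerate}
\end{Thm}
\begin{proof}
If $p$ is total, each set $L_\theta(y)$ of liftings of a $p$-presheaf is isomorphic to some $\E_\theta(s,y)$, and so is small. Proposition~\ref{prop:sep} now gives (a), and with it necessity in (b).

Conversely, let $p$ be a bifibration with separators and cototal fibres, and push a $p$-presheaf into $\E_b$. By Proposition~\ref{prop:sep}, the resulting diagram has a small set of cocones to each object. By the dual of Proposition~\ref{prop:limits} for $\E_b \to 1$, it has a colimit. Proposition~\ref{prop:push} completes the proof.
\end{proof}

When the fibres have cogenerating sets, as preorders, Grothendieck toposes and Grothendieck abelian categories do, we obtain a criterion which does not mention totality at all.

\begin{Cor}
Let $\E$ be moderate, and let each fibre of $p$ have a small cogenerating set. Then $p$ is total if and only if it is a bifibration, each fibre has small limits and intersections of arbitrary families of subobjects, and for each $b$ some small set separates all the objects of $\E_b$.
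\end{Cor}
\begin{proof}
Let $p$ be total. Its fibres are total, and so have the stated limits by Proposition~\ref{prop:limits}. Choose a small separating set for each cogenerator of $\E_b$, and let $G$ be their union. Distinct maps $u,v \colon e \to y$ over the same $f$, with $y \in \E_b$, correspond to distinct maps $f_!e \to y$ in $\E_b$. They therefore remain distinct after composition with some map in $\E_b$ from $y$ to a cogenerator. Hence $G$ separates $y$.

Conversely, given a $p$-presheaf with extent $b$, the functor $y \mapsto L_{1_b}(y)$ on $\E_b$ has small values by Proposition~\ref{prop:sep}. Being a limit of representables, it preserves all limits. The special adjoint functor theorem~\cite[\S V.8]{MacLane} says that, on a category with small limits, arbitrary intersections and a small cogenerating set, such a functor is representable. Now apply Proposition~\ref{prop:push}.
\end{proof}

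\begin{Ex}
If $F \colon \Set \to \Set$ is the covariant power-set functor, then $\Set/F$ is the category of hypergraphs with multiple edges, and its projection to $\Set$ gives the set of vertices. Let $y$ have one vertex and two edges containing it. Let $e_\lambda$ have $\lambda \geqslant 1$ vertices and one edge containing them all. There are two maps $e_\lambda \to y$. A hypergraph with fewer than $\lambda$ vertices which maps to $e_\lambda$ has no edges, and so cannot distinguish them. Thus the vertex functor is a bifibration whose fibres are toposes, but it has no separators and is not total.
\end{Ex}

Neither hypothesis of Theorem~\ref{thm:separators}(b) can be dropped.

\begin{Ex}\label{ex:groups}
Let $\B$ be the poset obtained by adding a top element $\infty$ to the discrete set $\kappa$. For $\gamma < \kappa$, choose a small simple group $A_\gamma$ of cardinality at least $\abs\gamma$. Consider the bifibration with $\E_\gamma = \Set$ and $\E_\infty = \cat{Grp}$, in which transport from $\gamma$ to $\infty$ takes copowers of $A_\gamma$. Its domain is moderate and its fibres are locally presentable.

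The singleton $1_\gamma \in \E_\gamma$ separates each object of $\E_\gamma$. A group $H$ is separated by $\mathbb Z$ together with the small set of those $1_\gamma$ for which $\abs{A_\gamma} \leqslant \abs H$. So $p$ has separators. However, the discrete cocone formed by all the $1_\gamma$, with vertex $\infty$, is tame by Proposition~\ref{prop:tame}(b). A final lifting would be a coproduct of all the $A_\gamma$, and so a small group having each $A_\gamma$ as a retract. Hence $p$ is not total.
\end{Ex}

\begin{Ex}\label{ex:big}
Let $\B = (\kappa^+)^\op$, and let $p \colon \B \times \Set \to \B$ be the projection. For a $p$-presheaf $\phi$ with extent $\beta$, liftings with vertex $(\beta,X)$ correspond to cocones from the chain $(\phi(\gamma,1))_{\beta \leqslant \gamma < \kappa^+}$ to $X$. The colimit of this chain is small, since any $\kappa$ of its elements would come from a single stage. So $p$ is total. But any small set $G$ lies over ordinals below some $\gamma < \kappa^+$, and then no object of $G$ maps to $(\gamma,1)$. Hence $G$ does not separate $(0,2)$.
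\end{Ex}

\section{Duality}

The opposite of a topological functor is topological, but the opposite of a total functor need not be total. The category of groups is total, for example, and the groups $A_\gamma$ of Example~\ref{ex:groups} show that it is not cototal: they have a small set of cocones to each group, yet no coproduct. Separators measure the failure exactly.

\begin{Thm}\label{thm:duality}
For a functor $p \colon \E \to \B$ with $\E$ moderate, the following are equivalent:
\begin{enumerate}[(i)]
\item $p$ is total and cototal;
\item $p$ is total and has coseparators;
\item $p$ is cototal and has separators;
\item $p$ is a bifibration with total fibres, separators and coseparators.
\end{enumerate}
\end{Thm}
\begin{proof}
Theorem~\ref{thm:main}, Theorem~\ref{thm:separators}(a) and its dual show that (i) implies (ii) and (iv). The dual of Theorem~\ref{thm:separators}(b) gives (iv) $\Rightarrow$ (iii). If (iii) holds, then every $p$-presheaf has small sets of liftings by Proposition~\ref{prop:sep}, and so has a final lifting by the dual of Proposition~\ref{prop:limits}. Thus (iii) $\Rightarrow$ (i), and dually (ii) $\Rightarrow$ (i).
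\end{proof}

\begin{Rk}
The implications from (ii) and (iii) to (i) do not use moderateness. A faithful functor has both separators and coseparators, so they contain the topological duality theorem in full. The converse implications do need it: in Example~\ref{ex:big}, the object $(0,2)$ coseparates everything, so that $p$ is total and cototal but has no separators.
\end{Rk}

\begin{Rk}
Let $\B = 1$, and let $\E$ be moderate and total with a small generating set. The union of coseparating sets for the generators is a cogenerating set, so the theorem says that $\E$ is cototal just when it has a small cogenerating set. We claim no novelty for this special case; the interplay of totality, cototality and generating sets is studied by B\"orger and Tholen~\cite{BT}.
\end{Rk}

\section{Undefinability}

Example~\ref{ex:groups} leaves open the possibility that some better condition than having separators would characterise totality for all total fibres. We finish by ruling this out.

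\begin{Defn}
A property of functors $p \colon \E \to \B$ whose data are subsets of $V_\kappa$ is \emph{elementary} if it is expressed by a first-order sentence about the structure $(V_\kappa, \in)$ expanded by predicates for these data. Parameters from $V_\kappa$ are allowed.
\end{Defn}

Such a property may quantify over objects, morphisms, and small sets and diagrams of them. Being a bifibration and having separators are elementary, so by Theorem~\ref{thm:separators}, totality is elementary among the functors with cototal fibres.

We shall encode an arbitrary subset $A \subseteq \kappa$ in a bifibration. Let $T$ be the tree of strictly increasing continuous functions $t$ from an ordinal $\abs t < \kappa$ to $A$, ordered by extension. It is closed under restrictions and under unions of small chains. Call a chain in $T$ a \emph{branch} if the lengths of its members are unbounded in $\kappa$. A branch exists just when $A$ contains a closed unbounded subset of $\kappa$, or \emph{club}.

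Let $\Pi$ be the poset with two elements $\lo t$ and $\hi t$ for each $t \in T$, whose only relations are
\[
\lo s \leqslant \lo t \ \text{ and } \ \hi t \leqslant \hi s \quad \text{for } s \leqslant t,
\qquad
\lo s \leqslant \hi t \quad \text{for } s, t \text{ comparable}.
\]
This is transitive because the predecessors of any element of $T$ form a chain.

\begin{Prop}\label{prop:joins}
A subset of $\Pi$ fails to have a join if and only if it is $\{\lo t \mid t \in C\}$ for a branch $C$.
\end{Prop}
\begin{proof}
First consider $\{\lo t \mid t \in C\}$ for a chain $C$. If $C$ is not a branch, then it is small, and has a union $u \in T$. Anything comparable with all members of $C$ is comparable with $u$, so $\lo u$ is the join. If $C$ is a branch, the upper bounds are the $\hi v$ with $v$ a proper initial segment of $\bigcup C$, and none is least.

Any other subset contains either some $\hi s$, or some $\lo s$ and $\lo t$ with $s,t$ incomparable. In both cases its upper bounds all have the form $\hi v$ with $v \leqslant s$. The $v$ which occur form a small chain containing the empty function. If $w$ is their union, then $\hi w$ is again an upper bound, and is the least.
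\end{proof}

For $\pi = \lo t$ or $\hi t$, put $\abs\pi = \abs t$ and $N\pi = \{\gamma \mid \gamma \leqslant \abs\pi\}$. For $\pi \leqslant \pi'$, define $N\pi \to N\pi'$ by $\gamma \mapsto \min(\gamma, \abs{\pi'})$. This makes $N$ a functor $\Pi \to \Set$, because $\pi \leqslant \pi' \leqslant \pi''$ implies that $\abs\pi \leqslant \abs{\pi'}$ or $\abs{\pi''} \leqslant \abs{\pi'}$.

Let $\K$ be the full subcategory of the comma category $N/\Set$ on those objects $(\pi, X, n \colon N\pi \to X)$ with $n$ injective. We write $[\pi]$ for $(\pi, N\pi, 1)$. It has exactly one map to $(\pi',X,n)$ if $\pi \leqslant \pi'$, and none otherwise.

\begin{Prop}
The category $\K$ is total.
\end{Prop}
\begin{proof}
Let $\phi$ be a presheaf on $\K$, and write $(\pi_i, X_i, n_i)$ for the object underlying $i \in \el\phi$. The functor $(\pi,X,n) \mapsto X$ is represented by $P = (\lo\emptyset, \{0,1\}, 0 \mapsto 0)$. So the colimit of the sets $X_i$ is the small set $Z = \phi(P)$. Let $r_i$ be the composite $N\pi_i \to X_i \to Z$. A cocone on $\phi$ with vertex $(\pi,X,n)$ amounts to the condition that $\pi \geqslant \pi_i$ for all $i$, together with a function $h \colon Z \to X$ satisfying
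\begin{equation}\label{eq:cocone}
h r_i(\gamma) = n(\min(\gamma, \abs\pi)) \qquad \text{for all $i$ and all $\gamma \in N\pi_i$.}
\end{equation}
Call $\pi$ \emph{compatible} if it is an upper bound of the $\pi_i$, and $r_i(\gamma) = r_j(\gamma')$ implies $\min(\gamma,\abs\pi) = \min(\gamma',\abs\pi)$. Since $n$ is injective, $\pi$ is compatible for every cocone. We claim that there is a least compatible element.

Suppose first that $r_i(\gamma) = r_j(\gamma')$ always implies $\gamma = \gamma'$. Then each $r_i$ is an injection into $Z$, so the $\abs{\pi_i}$ are bounded below $\kappa$. By Proposition~\ref{prop:joins} the $\pi_i$ have a join, and this is the least compatible element.

Otherwise, let $\delta$ be least such that $r_i(\delta) = r_j(\gamma')$ for some $i$, $j$ and $\gamma' > \delta$. Fix such a $j$, and let $\pi_j$ be $\lo t$ or $\hi t$, so that $\abs t > \delta$. An upper bound $\pi$ of the $\pi_i$ is compatible just when $\abs\pi \leqslant \delta$. As $\pi \geqslant \pi_j$, this holds just when $\pi \geqslant \hi u$, where $u$ is the restriction of $t$ to $\delta$. The join of $\hi u$ and the $\pi_i$ exists by Proposition~\ref{prop:joins}, and is the least compatible element.

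Now let $\pi$ be this least element. Let $X$ be the quotient of $Z + N\pi$ which identifies each $r_i(\gamma)$ with $\min(\gamma,\abs\pi)$. By compatibility, $n \colon N\pi \to X$ is injective, so we have a cocone with vertex $(\pi,X,n)$. Given another, with vertex $(\pi',X',n')$ and function $h'$, we have $\pi \leqslant \pi'$. By~\eqref{eq:cocone}, the maps $h'$ and $N\pi \to N\pi' \to X'$ induce a function $X \to X'$, which is the unique factorisation.
\end{proof}

Let $\B_A$ be the poset obtained by adding a top element $\infty$ to the discrete set $T$. Define $p_A \colon \E_A \to \B_A$ as follows. The fibre over $\infty$ is $\K$, and the fibre over $t$ is a chain $0_t < 1_t$. There is one map from $0_t$ to each object of $\K$. There is one map from $1_t$ to $(\pi,X,n)$ if $\lo t \leqslant \pi$, and none otherwise.

Transport from $t$ to $\infty$ sends $0_t$ and $1_t$ to $[\lo\emptyset]$ and $[\lo t]$. It has a right adjoint, sending $(\pi,X,n)$ to $1_t$ if $\lo t \leqslant \pi$ and to $0_t$ otherwise. So $p_A$ is a bifibration with total fibres. Moreover, $\{P\}$ separates every object.

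\begin{Prop}\label{prop:club}
The functor $p_A$ is total if and only if $A$ contains no club.
\end{Prop}
\begin{proof}
If $C$ is a branch, the objects $(1_t)_{t \in C}$ form a discrete cocone with vertex $\infty$, which is tame by Proposition~\ref{prop:tame}(b). A final lifting $(\pi,X,n)$ would map to $[\pi']$ for every upper bound $\pi'$ of $\{\lo t \mid t \in C\}$. So $\pi$ would be the join of this set, contrary to Proposition~\ref{prop:joins}.

If there is no branch, then $\Pi$ has all joins. We apply Proposition~\ref{prop:push} to a $p_A$-presheaf $\phi$. If its extent is $t \in T$, the required colimit exists because the fibre is a complete lattice. If its extent is $\infty$, let $\rho$ be the join of those $\lo t$ for which $\phi(1_t)$ is inhabited. A lifting with vertex $(\pi,X,n)$ amounts to a cocone on the restriction of $\phi$ to $\K$, subject to the condition $\rho \leqslant \pi$. The required colimit is therefore the coproduct in $\K$ of $[\rho]$ and the colimit of this restriction.
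\end{proof}

\begin{Thm}\label{thm:undefinable}
No elementary property agrees with totality on all bifibrations with total fibres, or even on all those in which a single object separates every object.
\end{Thm}
\begin{proof}
The functor $p_A$ is first-order definable in $(V_\kappa, \in, A)$, uniformly in $A$. By Proposition~\ref{prop:club}, such a property would therefore give a sentence $\Psi$, with a parameter $a \in V_\kappa$, which holds in $(V_\kappa, \in, A)$ just when $A$ contains a club.

For each sentence $\sigma$ in the language of $(V_\kappa, \in, a)$, put
\[
A_\sigma = \{\lambda < \kappa \mid a \in V_\lambda \text{ and } (V_\lambda, \in, a) \models \sigma\}.
\]
As $\kappa$ is inaccessible, $(V_\lambda,\in,a)$ is an elementary substructure of $(V_\kappa,\in,a)$ for a club of ordinals $\lambda$. Any two clubs meet, so $A_\sigma$ contains a club just when $\sigma$ is true in $(V_\kappa,\in,a)$. But $A_\sigma$ is definable in this structure, uniformly in the G\"odel number of $\sigma$. Substituting its definition into $\Psi$ gives a definition of truth for $(V_\kappa,\in,a)$ within that structure. This contradicts Tarski's theorem on the undefinability of truth~\cite[Chapter~12]{Jech}.
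\end{proof}

\begin{Rk}
Thus the quantification over large diagrams in Theorem~\ref{thm:main}(v) cannot be eliminated in general. The proof uses a fibre $\K$ built for the purpose. We do not know whether totality is elementary among bifibrations with locally presentable fibres, although Example~\ref{ex:groups} shows that having separators is not sufficient there.
\end{Rk}

\end{document}
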